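\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[capitalize]{cleveref}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Nb}{\mathbb{N}}
\newcommand{\Cb}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\Dc}{\mathfrak{D}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\B}{\mathbf{B}}
\newcommand{\rG}{\mathsf{r}\mathcal{G}}
\newcommand{\yo}{\mathsf{y}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\trunc}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\Spec}{\mathsf{Spec}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
\DeclareMathOperator{\fib}{\mathsf{fib}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
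\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{warn}[thm]{Warning}
\newtheorem{axiom}{Axiom}

\begin{document}

\title{Lie Groupoids, Microlinearity, and Orbifolds in Synthetic Differential Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Myers has proposed to define an orbifold as a microlinear type with properly finite types of identifications, and has argued that every crisp proper \'etale groupoid presents one. We replace this implication by an equivalence which covers all Lie groupoids, crisp or not. A Lie groupoid presents a microlinear type exactly when its isotropy Lie algebras vanish. If it is proper, this happens exactly when it presents an orbifold, and under a mild condition on the atlas its types of identifications then embed into finite sets. Among the differentiable stacks in the Dubuc $\infty$-topos, the classical orbifolds are precisely the microlinear ones with countably compact types of identifications.

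Our main tool is a description of microlinear types as those which satisfy Schlessinger's gluing condition and whose tangent spaces are sets. It shows that the delooping of a microlinear higher group is microlinear only when its Lie algebra vanishes, which answers a question of Myers. We also show that the axioms of the original theorem contradict one another, and that its notion of properness forces dimension zero. We therefore prove everything from axioms which hold in the Dubuc $\infty$-topos.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Which Lie groupoids are orbifolds?}

A point of a type comes with its own symmetries, and in synthetic differential geometry every type comes with a smooth structure. Myers \cite{Myers} combined these two facts into a definition of orbifold which mentions neither charts nor Morita equivalence.

\begin{defn}[\cite{Myers}]\label{defn:orbifold}
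A set is \emph{properly finite} if it has decidable equality and is a union of finitely many subsingletons (that is, a quotient of a subset of a finite set). It is \emph{subfinite} if it embeds into a finite set. An \emph{orbifold} is a microlinear type whose types of identifications are all properly finite.
\end{defn}

The main theorem of that paper \cite[Theorem 6.3.7]{Myers} compares this with the proper \'etale groupoids of Moerdijk and Pronk \cite{MP}. It states that the Rezk completion $\rG$ of a crisp, ordinary, proper \'etale pregroupoid $\Ga$ is an orbifold. Here ``crisp'' means that $\Ga$ may not vary with smooth parameters. We know of no later strengthening of this theorem.

One would like to know exactly which Lie groupoids present orbifolds, and whether the synthetic notion can single out the classical one. Write $\gf_x :\equiv T_{1_x}\Ga(x,x)$ for the isotropy Lie algebra at an object $x$. Our answer to the first question is the following.

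\begin{mainthm}\label{thm:A}
Let $\Ga$ be a Lie pregroupoid, not assumed to be crisp or \'etale. The following are equivalent.
\begin{enumerate}
\item[(a)] $\rG$ is microlinear.
\item[(b)] $\gf_x = 0$ for every object $x$.
\item[(c)] Every type of identifications in $\rG$ has decidable equality.
\end{enumerate}
If $\Ga$ is proper, they are also equivalent to
\begin{enumerate}
\item[(d)] $\rG$ is an orbifold.
\end{enumerate}
If $\Ga$ is proper and its manifold of arrows is tame, they are also equivalent to
\begin{enumerate}
\item[(e)] Every type of identifications in $\rG$ is subfinite.
\end{enumerate}
\end{mainthm}

The terms are defined in \cref{defn:manifold,defn:lie}. Tameness is a condition on the shape of the charts which holds for every crisp manifold. Each groupoid in Myers's theorem is a proper Lie pregroupoid which is tame and satisfies (b), so \cref{thm:A} contains that theorem with the stronger conclusion (e). Our answer to the second question is a converse.

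\begin{mainthm}\label{thm:B}
An object of the Dubuc $\infty$-topos is the stack of a classical proper \'etale Lie groupoid if and only if, internally, it is the Rezk completion of some Lie pregroupoid, is microlinear, and has countably compact types of identifications.
\end{mainthm}

Neither \'etaleness nor finiteness appears in this description. The rest of the introduction follows the order of the paper.

\subsection{Two repairs to the foundations}

We cannot build directly on the theorem of \cite{Myers}, for two reasons which we prove in \cref{sec:appendix}.

First, its axioms are inconsistent. They assert both that the set $\Dc$ of infinitesimals is tiny and that the modality $\Im$ which nullifies $\Dc$ preserves crisp pullbacks. \Cref{thm:inconsistent} derives a contradiction from these and the basic axioms on the line. Second, properness is defined there by asking for Dubuc--Penon compact fibers. By \cref{prop:dimension.zero}, an \'etale groupoid which is proper in this sense has dimension zero.

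In \cref{sec:sdg} we therefore work without modalities. We keep a part of Myers's axioms and add one, Hadamard's lemma, which is used only in \cref{lem:isolated}. We define properness by countable compactness of the fibers. In the Dubuc $\infty$-topos our axioms hold (\cref{prop:model}) and our notion of properness is the classical one (\cref{prop:dictionary}).

\subsection{Microlinearity and homogeneity}

Microlinearity is a gluing condition for all pullbacks of Weil algebras. Deformation theory asks for gluing only along surjections. This weaker condition goes back to Schlessinger \cite{Schlessinger} and is called \emph{homogeneity} by Rim \cite{Rim}; see also \cite{HR}. In \cref{thm:microlinear} we measure the difference: a type is microlinear if and only if it is homogeneous and its tangent spaces are sets. In \cref{thm:descent} we show that homogeneity descends along smooth atlases.

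Myers shows that the delooping of a crisp microlinear higher group is infinitesimally linear, and asks whether it is microlinear \cite[\S5.5]{Myers}. We settle this for all microlinear higher groups in \cref{thm:BG}: the delooping is always homogeneous, and it is microlinear exactly when the Lie algebra vanishes.

The ideas of \cref{sec:homogeneous} come from algebraic geometry. There, algebraic stacks are homogeneous, and the Deligne--Mumford stacks are those without infinitesimal automorphisms. The smoothness of groups in characteristic zero is Cartier's theorem, which Fantechi and Manetti \cite{FM} extended to functors of Artin rings. Tangent space criteria for smooth and unramified maps of schemes are proved in homotopy type theory in \cite{CHMW}. Since we need constructive statements about arbitrary types, we give full proofs.

\subsection{Finiteness and the classical theory}

In \cref{sec:finite} we prove that a countably compact fiber of an immersion is properly finite, and subfinite when the domain is tame. This finishes the proof of \cref{thm:A}.

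In \cref{sec:dubuc} we pass to the Dubuc $\infty$-topos and prove \cref{thm:B}, using the characterization of foliation groupoids by Crainic and Moerdijk \cite{CM}. We also determine exactly which classical Lie groupoids satisfy \cref{defn:orbifold}. Some of them are not proper. One of these shows that properly finite sets need not be subfinite, which answers a second question of Myers \cite[\S6.1]{Myers}.

\subsection{Notation and terminology}

We work in the type theory of \cite{HoTT}. Existence and disjunction are always propositionally truncated. We write $x \neq y$ for $\neg(x=y)$ and $x \approx y$ for $\neg\neg(x = y)$. Every function preserves $\approx$. We put
\[
\Db :\equiv \{d : \Rb \mid d^2 = 0\}, \qquad \Dc :\equiv \{x : \Rb \mid x \approx 0\}.
\]

A \emph{pregroupoid} $\Ga$ has a type $\Ga_0$ of objects and sets $\Ga(x,y)$ of arrows. The total type of arrows is $\Ga_1$, with source and target maps $s$ and $t$. The Rezk completion comes with a surjection $\yo : \Ga_0 \to \rG$ such that $(\yo x = \yo y) \simeq \Ga(x,y)$ \cite[\S9.9]{HoTT}. Thus $\Ga_0 \times_{\rG} \Ga_0 \simeq \Ga_1$, with first projection $s$.

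A type $T$ is \emph{projective} if every family of inhabited types over $T$ merely has a section. A type $K$ is \emph{Dubuc--Penon compact} \cite{DP} if $\forall a : K.\,(P \vee R(a))$ implies $P \vee \forall a : K.\,R(a)$ for every proposition $P$ and predicate $R$. This property passes to images and finite products. A subset $U \subseteq X$ is \emph{open} if it is open in the sense of Penon: for $x \in U$ and $y : X$, either $y \neq x$ or $y \in U$.

\section{Synthetic Differential Geometry without Modalities}\label{sec:sdg}

This section lists our axioms and collects what we need about manifolds. The role which crispness plays in the definition of microlinearity is taken over by a subfield of constants.

\subsection{The axioms}

Fix a commutative ring $\Rb$ and a subfield $k \subseteq \Rb$ with decidable equality. A \emph{Weil algebra} is a commutative $k$-algebra $A = k \oplus \mf_A$ with a finite basis, where $\mf_A$ is a nilpotent ideal. Linear algebra over $k$ is decidable, so Weil algebras have finite limits, computed as usual. We write $\Spec A :\equiv \Hom_k(A,\Rb)$, with base point $0$ given by the augmentation. For $k[\ep] :\equiv k[t]/(t^2)$ we have $\Spec k[\ep] = \Db$.

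\begin{axiom}\label{axioms}
We assume the following.
\begin{itemize}
\item[(K)] $0 \neq 1$, and if $x_1,\dots,x_n : \Rb$ are not all zero, then one of them is invertible.
\item[(O)] $\Rb$ is an Archimedean strictly ordered ring as in \cite[\S4.1]{Myers}. In particular, $x > y$ implies that $x > z$ or $z > y$, and $x \neq 0$ implies that $x<0$ or $x>0$.
\item[(J)] For each Weil algebra $A$, evaluation $\Rb \otimes_k A \to \Rb^{\Spec A}$ is a bijection.
\item[(P)] Each $\Spec A$ is projective.
\item[(E)] If $\Rb = S_0 \cup S_1$, then each point has an open interval around it contained in $S_0$ or in $S_1$.
\item[(I)] The interval $[0,1] :\equiv \{x \mid \neg(x<0) \wedge \neg(x>1)\}$ is Dubuc--Penon compact.
\item[(H)] For each function $f$ from an open cube in $\Rb^n$ with center $p$ and rational radius to $\Rb$, there exist functions $g_j$ on that cube with $f(x) = f(p) + \sum_j (x_j - p_j)g_j(x)$.
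\end{itemize}
\end{axiom}

We write $Q(p,r)$ and $\bar Q(p,r)$ for the open and closed cubes with center $p$ and radius $r$. A cube is \emph{rational} if $p$ and $r$ are. By (I), closed cubes are Dubuc--Penon compact. By (K), nilpotent elements are $\approx 0$, and so is every point of $\Spec A$.

\begin{rmk}\label{rmk:crisp}
In the setting of \cite{Myers} one takes $k$ to be the ring $\flat\Rb$ of crisp reals. Then (K), (O), (J), (E) and (I) are among the axioms there, and (P) follows from the tininess of crisp infinitesimal varieties (\cref{lem:tiny}).

The crisp infinitesimal varieties are the types $\Spec A$, because a crisp presentation has coefficients in $k$. By (J), a crisp pointed map between them has a matrix with entries in $k$. As $\Rb \otimes_k -$ preserves and reflects exactness, the crisp $\Rb$-pushouts of \cite[\S4.2]{Myers} are the duals of the pullback squares of Weil algebras. So the following is Myers's notion of microlinearity.
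\end{rmk}

For a type $X$ and a point $x : X$, define a covariant functor on Weil algebras by
\[
X_x(A) :\equiv (v : \Spec A \to X) \times (v(0) = x).
\]
The type $X_x(k)$ is contractible, and $T_xX :\equiv X_x(k[\ep])$ is the \emph{tangent space}.

\begin{defn}\label{defn:microlinear}
A type $X$ is \emph{microlinear} if, for all maps $A \to C \leftarrow B$ of Weil algebras, the map
\[
X^{\Spec(A \times_C B)} \to X^{\Spec A} \times_{X^{\Spec C}} X^{\Spec B}
\]
is an equivalence. It is \emph{homogeneous} if this holds whenever $A \to C$ is surjective.
\end{defn}

The displayed map lies over $X$ by evaluation at $0$. So it is an equivalence exactly when $X_x(A \times_C B) \to X_x(A) \times_{X_x(C)} X_x(B)$ is one for every $x$.

\subsection{Manifolds}

Open subsets are closed under unions, finite intersections, finite products and preimages, and an open subset of an open subset is open. An open set containing $x$ contains each $y \approx x$. The next lemma uses the method of Gago, as presented in \cite[\S6.2]{Myers}.

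\begin{lem}\label{lem:open}
A subset $U \subseteq \Rb^n$ is open if and only if each of its points lies in a rational open cube contained in $U$.
\end{lem}
\begin{proof}
Open cubes are open by (O), which gives one direction. Let $U$ be open and $p \in U$. For $a : \Rb$ and $c \in \bar Q(0,1)$, either $a \neq 0$ or $p + ac \in U$. By compactness, for each $a$, either $a \neq 0$ or $p + a\bar Q(0,1) \subseteq U$. The first alternative fails at $0$, so by (E) the second holds on an interval around $0$. Thus $U$ contains a cube centered at $p$, and by (O) this contains a rational cube around $p$.
\end{proof}

\begin{defn}\label{defn:manifold}
A \emph{chart} of a set $M$ is an injection $\phi : U \to M$ with open image, where $U \subseteq \Rb^n$ is open. A \emph{manifold} is a set covered by a sequence of charts $\phi_i : U_i \to M$ of some common dimension. It is \emph{tame} if the sequence can be chosen so that each $U_i$ is either empty or a rational open cube.
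\end{defn}

The ordinary manifolds of \cite[\S5.1]{Myers} are manifolds in this sense, since the open sets of a regular space are open in the sense of Penon \cite[\S6.2]{Myers}. The crisp ones are tame: restrict the charts to rational cubes, using crisp excluded middle to decide which cubes lie in their domains.

\begin{lem}\label{lem:manifold}
Let $M$ be a manifold.
\begin{enumerate}
\item Let $\bar Q$ be a closed cube in the domain of a chart $\phi$, and let $W \supseteq \phi(\bar Q)$ be open. Then each $y : M$ satisfies $y \in W$ or $y \notin \phi(\bar Q)$.
\item If $a, b : M$ are not both equal to $y$, then $a \neq y$ or $b \neq y$.
\item $M$ is microlinear, and $M_x(A) \to M_x(B)$ is surjective whenever $A \to B$ is.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), each $c \in \bar Q$ satisfies $y \in W$ or $y \neq \phi(c)$, and $\bar Q$ is Dubuc--Penon compact.

For (2), take a chart around $y$. Each of $a$ and $b$ either differs from $y$ or lies in the chart. If both lie in the chart, apply (K) to the coordinates of $a-y$ and $b-y$.

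For (3), take a chart around $x$. A pointed map $\Spec A \to M$ has all its values $\approx x$, so it lands in the chart. By (J), $M_x(A) \simeq (\Rb \otimes_k \mf_A)^n$, naturally in $A$. This functor preserves pullbacks and surjections.
\end{proof}

\begin{defn}\label{defn:lie}
A map of manifolds is an \emph{immersion}, a \emph{submersion}, or \emph{\'etale} if it is injective, surjective, or bijective on all tangent spaces, respectively. A \emph{Lie pregroupoid} is a pregroupoid for which $\Ga_0$ and $\Ga_1$ are manifolds and $s$ is a submersion. It is \emph{\'etale} if $s$ is \'etale.

A set is \emph{countably compact} if every sequence of open subsets which covers it has a finite initial segment which covers it. A Lie pregroupoid is \emph{proper} if each $\Ga(x,y)$ is countably compact.
\end{defn}

\begin{rmk}
These conditions are implied by those of \cite[\S6.3]{Myers}. Dubuc--Penon compact sets are countably compact \cite[\S6.2]{Myers}. An $\Im$-\'etale map lifts uniquely against each $\ast \to \Dc^n$. Between manifolds, it therefore restricts to bijections on the sets $\{y \mid y \approx x\}$, and so is \'etale in our sense. Finally, an \'etale Lie pregroupoid has $\gf_x = 0$, since $\gf_x$ lies in the kernel of $T_{1_x}s$.
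\end{rmk}

\section{Microlinear Types and Homogeneous Types}\label{sec:homogeneous}

We first locate the microlinear types among the homogeneous ones. We then show that homogeneity descends along smooth atlases, and apply this to Lie pregroupoids and to deloopings.

\subsection{Microlinear types have sets as tangent spaces}

A \emph{small extension} is a quotient map $A \to A/ke$, where $e \in \mf_A$ is non-zero and $\mf_A e = 0$. Every surjection of Weil algebras is a finite composite of small extensions, up to isomorphism.

\begin{lem}[after \cite{Schlessinger}]\label{lem:torsor}
Let $X$ be homogeneous and $x : X$, and write $F :\equiv X_x$ and $T :\equiv T_xX$. For each small extension $A \to A/ke$ there is a map
\[
(u,\tau) \mapsto u + \tau : F(A) \times T \to F(A),
\]
natural in $(X,x)$, with $u + 0 = u$. For each $u$, the map $\tau \mapsto u+\tau$ is an equivalence from $T$ to the fiber of $F(A) \to F(A/ke)$ through $u$.
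\end{lem}
\begin{proof}
Write $\bar a \in k$ for the augmentation of $a \in A$. There is an isomorphism of algebras
\begin{equation}\label{eq:shear}
A \times_k k[\ep] \cong A \times_{A/ke} A, \qquad (a, \bar a + \lambda\ep) \mapsto (a, a + \lambda e).
\end{equation}
Both sides are pullbacks along surjections. So we get an equivalence $F(A) \times T \simeq F(A) \times_{F(A/ke)} F(A)$ which commutes with the first projections and sends $(u,0)$ to $(u,u)$. Define $u + \tau$ by the second projection.
\end{proof}

Since $F$ preserves products and $k[\ep]$ is a $k$-vector space object among Weil algebras, $T$ is a $k$-vector space whenever it is a set. Its addition is the case $A = k[\ep]$, $e = \ep$ of the lemma.

\begin{thm}\label{thm:microlinear}
For any type $X$, the following are equivalent.
\begin{enumerate}
\item $X$ is microlinear.
\item $X$ is homogeneous and $T_{\refl}\Aut_X(x)$ is contractible for all $x : X$.
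\item $X$ is homogeneous and $T_xX$ is a set for all $x : X$.
\end{enumerate}
In this case each $X_x$ takes values in sets and preserves finite limits.
\end{thm}
\begin{proof}
Fix $x$, and write $F$ and $T$ as above. By function extensionality, the loop space $\Omega(T,0)$ is equivalent to $T_{\refl}\Aut_X(x)$.

Suppose (1). Applying $F$ to the pullback $k = k \times_{k[\ep]} k$ gives $\ast \simeq \ast \times_T \ast = \Omega(T,0)$. This proves (2).

Suppose (2). By \cref{lem:torsor} for $k[\ep] \to k$, each $u : T$ is the image of $0$ under a self-equivalence of $T$. So all loop spaces of $T$ are contractible, which proves (3).

Suppose (3). For a small extension, every fiber of $F(A) \to F(A/ke)$ is equivalent to $T$ as soon as it is inhabited, and so is a set. By induction on dimension, every $F(A)$ is a set. We know that $F$ preserves finite products, so it remains to treat the equalizer $E''$ of two maps $f, g : E \to C$. We argue by induction on $\dim C$. If $C = k$ then $f = g$ and there is nothing to prove.

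Otherwise, choose a small extension $C \to C/ke$ and let $E' \subseteq E$ be the equalizer of the two composites $E \to C/ke$. By induction, $F(E') \to F(E)$ is injective, and its image contains every $u$ with $F(f)u = F(g)u$. On $E'$, the pair $(f,g)$ corresponds under \eqref{eq:shear} to a pair $(f,\delta)$ with $\delta : E' \to k[\ep]$. Thus $E'' = E' \times_{k[\ep]} k$, and for $u : F(E')$ we have
\[
F(g)u = F(f)u + F(\delta)u.
\]
By \cref{lem:torsor}, $F(f)u = F(g)u$ if and only if $F(\delta)u = 0$. It remains to see that
\[
F(E'') \simeq \{u : F(E') \mid F(\delta)u = 0\}.
\]
Either $\delta$ is surjective or it factors through $k$. In the first case this is homogeneity. In the second case both sides are $F(E')$.
\end{proof}

\subsection{Descent along smooth atlases}

For maps $f : Y \to Z$ and $v : S \to Z$, let $\Gamma_f(v) :\equiv (a : S) \to \fib_f(va)$. This is the type of lifts of $v$, that is, the fiber of $Y^S \to Z^S$ over $v$.

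\begin{defn}
A map $f : Y \to Z$ is \emph{formally smooth} if, for every surjection $A \to B$ of Weil algebras and every $v : \Spec A \to Z$, the restriction $\Gamma_f(v) \to \Gamma_f(v|_{\Spec B})$ is surjective. It is \emph{formally \'etale} if these restrictions are equivalences.
\end{defn}

\begin{lem}\label{lem:submersion}
A submersion $f : M \to N$ of manifolds is formally smooth.
\end{lem}
\begin{proof}
It is enough to treat a small extension $A \to B$. Let $u : M_x(B)$ and $v : N_{fx}(A)$ have the same image in $N_{fx}(B)$. By \cref{lem:manifold}, $u$ extends to some $\tilde u : M_x(A)$. By \cref{lem:torsor}, $v = f\tilde u + \tau$ for a tangent vector $\tau$. Choose $\sigma : T_xM$ with $f\sigma = \tau$. Then $\tilde u + \sigma$ extends $u$ and lifts $v$.
\end{proof}

\begin{thm}\label{thm:descent}
Let $p : U \to X$ be a surjection, and let $\fst : U \times_X U \to U$ be the first projection.
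\begin{enumerate}
\item If $U$ and $U \times_X U$ are homogeneous and $\fst$ is formally smooth, then $X$ is homogeneous.
\item If $U$ is microlinear and $\fst$ is formally \'etale, then $X$ is microlinear.
\end{enumerate}
\end{thm}
\begin{proof}
By (P), every $v : \Spec A \to X$ merely has a lift $\tilde v : \Spec A \to U$. Since $\fst$ is the pullback of $p$ along $p$, we have
\begin{equation}\label{eq:transfer}
\Gamma_p(v \circ j) \simeq \Gamma_{\fst}(\tilde v \circ j),
\end{equation}
naturally in $j : S' \to \Spec A$. So $p$ is formally smooth, or formally \'etale, whenever $\fst$ is. In case (2), it follows that $U_u(A) \to X_{pu}(A)$ is an equivalence for all $u$ and $A$. As $p$ is surjective, $X$ is microlinear.

For (1), take $A \to C \leftarrow B$ with $A \to C$ surjective. Let $S :\equiv \Spec(A \times_C B)$, let $S'$ be the pushout of the types $\Spec A \leftarrow \Spec C \to \Spec B$, and let $j : S' \to S$ be the comparison map. We must show that the bottom map of the following square is an equivalence.
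\[
\begin{array}{ccc}
U^{S} & \longrightarrow & U^{S'} \\
\downarrow & & \downarrow \\
X^{S} & \longrightarrow & X^{S'}
\end{array}
\]
The top map is an equivalence because $U$ is homogeneous.

The square is a pullback. Indeed, $U$ and $U \times_X U$ are homogeneous, so $\Gamma_{\fst}(\tilde v) \to \Gamma_{\fst}(\tilde v \circ j)$ is an equivalence for all $\tilde v : S \to U$. By \eqref{eq:transfer}, $\Gamma_p(v) \to \Gamma_p(v \circ j)$ is an equivalence for all $v : S \to X$. These are the induced maps on the vertical fibers.

The right map is surjective. Given $w : S' \to X$, lift it over $\Spec B$ using (P). Restrict this lift to $\Spec C$, and extend the result over $\Spec A$ by the formal smoothness of $p$. Together these data form a lift over $S'$.

So each fiber of the bottom map is merely equivalent to a fiber of the top map, and is contractible.
\end{proof}

Part (2) is the theorem on \'etale groupoids of \cite[\S5.4]{Myers}, stated for formally \'etale maps and with no crispness hypothesis. Part (1) places no truncation condition on $X$, so it may be iterated to treat higher Lie groupoids.

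\begin{cor}\label{cor:groupoid}
Let $\Ga$ be a pregroupoid such that $\Ga_0$ and $\Ga_1$ are homogeneous and $s$ is formally smooth; for example, any Lie pregroupoid. Then $\rG$ is homogeneous, and it is microlinear if and only if $\gf_x = 0$ for all $x$.
\end{cor}
\begin{proof}
Apply \cref{thm:descent} to $\yo$, and then \cref{thm:microlinear}, using $\Aut(\yo x) \simeq \Ga(x,x)$. Lie pregroupoids satisfy the hypotheses by \cref{lem:manifold,lem:submersion}.
\end{proof}

\subsection{Deloopings of microlinear groups}

To treat groups which are not manifolds, we need a synthetic form of Cartier's theorem. The use of symmetric functions to exponentiate a tangent vector is a standard device of the subject; compare \cite{Lavendhomme}.

\begin{prop}\label{prop:cartier}
If a higher group $G$ is microlinear, then $G \to \ast$ is formally smooth.
\end{prop}
\begin{proof}
Let $F :\equiv G_1$ be the functor at the identity element. By translation, it suffices to show that $F$ preserves surjections. By \cref{thm:microlinear}, $F$ takes values in ordinary groups under pointwise multiplication, and it preserves finite limits. The group law on $T :\equiv F(k[\ep])$ agrees with its addition by the Eckmann--Hilton argument. For a small extension $A \to A/ke$, \cref{lem:torsor} identifies the kernel of $F(A) \to F(A/ke)$ with $T$, through the map $e_\ast$ induced by $\ep \mapsto e$.

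We first show that each $\tau : T$ lifts to $F(k[t]/(t^{n+1}))$ for all $n \geq 1$. Let
\[
E_n :\equiv k[\ep_1,\dots,\ep_n]/(\ep_1^2,\dots,\ep_n^2), \qquad \tau_i :\equiv (\ep_i)_\ast\tau : F(E_n).
\]
The commutator $c$ of $\tau_1$ and $\tau_2$ in $F(E_2)$ becomes trivial in $F(E_2/k\ep_1\ep_2) \simeq T \times T$. So $c = (\ep_1\ep_2)_\ast\sigma$ for a unique $\sigma : T$. Exchanging $\ep_1$ and $\ep_2$ fixes this element, but it also sends $c$ to $c^{-1}$. Hence $2\sigma = 0$, and so $c = 1$.

It follows that all the $\tau_i$ commute in $F(E_n)$, so that $\tau_1\cdots\tau_n$ is invariant under the symmetric group. As $k$ has characteristic zero, $t \mapsto \sum_i \ep_i$ identifies $k[t]/(t^{n+1})$ with the invariants of $E_n$, which form a finite limit. So $\tau_1\cdots\tau_n$ comes from an element $\gamma : F(k[t]/(t^{n+1}))$. Setting $\ep_2 = \dots = \ep_n = 0$ shows that $\gamma$ lifts $\tau$.

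Now let $A \to B$ be surjective and $u : F(B)$. We lift $u$ by induction on $\dim B$, the case $B = k$ being trivial. Choose a small extension $B \to B/ke$. By induction, the image of $u$ in $F(B/ke)$ lifts to $F(A)$. Dividing by this lift, we may assume that $u = e_\ast\tau$. Lift $e$ to $a \in \mf_A$, and choose $n \geq 1$ with $a^{n+1} = 0$. The image of $\gamma$ under $t \mapsto a$ is then a lift of $u$.
\end{proof}

\begin{thm}\label{thm:BG}
Let $G$ be a microlinear higher group, crisp or not. Then $\B G$ is homogeneous, and it is microlinear if and only if $T_1G$ is contractible.
\end{thm}
\begin{proof}
The base point $\ast \to \B G$ is surjective, and its pullback along itself is $G \to \ast$. So $\B G$ is homogeneous by \cref{prop:cartier} and \cref{thm:descent}. Now apply \cref{thm:microlinear}.
\end{proof}

In particular, none of $\B\Rb$, $\B U(1)$ and $\B\mathsf{GL}_n(\Rb)$ for $n \geq 1$ is microlinear.

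\section{Finiteness and Proper Lie Groupoids}\label{sec:finite}

The sets $\Ga(x,y)$ are the fibers of $(s,t) : \Ga_1 \to \Ga_0 \times \Ga_0$, and we will see that this map is an immersion when the isotropy Lie algebras vanish. So we study the fibers of immersions, and then prove \cref{thm:A}.

\subsection{Fibers of immersions}

\begin{lem}\label{lem:isolated}
Let $f : M \to N$ be an immersion of manifolds and $K$ a fiber of $f$. Each $g \in K$ has an open neighborhood $O$ in $M$ with $O \cap K = \{g\}$. Consequently, $K$ has decidable equality.
\end{lem}
\begin{proof}
Take charts around $g$ and $f(g)$, and let $p$ be the coordinate vector of $g$. By \cref{lem:open}, $f$ sends a cube centered at $p$ into the second chart. By (H), on this cube
\[
f(x) = f(p) + H(x)(x-p)
\]
for a matrix-valued function $H$. For $d : \Db$ we get $f(p+dw) = f(p) + dH(p)w$ by (J). So $H(p)$ is the derivative at $p$, and it is injective.

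An injective matrix has a left inverse. Indeed, its first column is non-zero, so it has an invertible entry by (K). Row operations then reduce the claim to an injective matrix with one column fewer.

Let $\Lambda$ be a left inverse of $H(p)$, and let $O$ be the image under the chart of the open set on which $\det(\Lambda H(x)) \neq 0$. This set contains $p$. If $x$ lies in it and $f(x) = f(p)$, then $\Lambda H(x)(x-p) = 0$, and so $x = p$.

Finally, any $h \in K$ satisfies $h \neq g$ or $h \in O$. In the latter case $h = g$.
\end{proof}

\begin{thm}\label{thm:fibers}
Let $f : M \to N$ be an immersion of manifolds, and suppose that its fiber $K$ over $y$ is countably compact. Then $K$ is properly finite. If $M$ is tame, then $K$ is subfinite.
\end{thm}
\begin{proof}
By \cref{lem:isolated}, $K$ has decidable equality. So \emph{every} subset of $K$ is open in $K$, and countable compactness applies to arbitrary sequences of subsets. For each chart $\phi_i : U_i \to M$ of the atlas and each rational open cube $Q$, the set
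\[
\{g \in K \mid K \cap \phi_i(Q \cap U_i) = \{g\}\}
\]
is a subsingleton. These countably many sets cover $K$ by \cref{lem:open,lem:isolated}. Finitely many of them suffice, so $K$ is properly finite.

Now suppose that the atlas is tame. We will cover $K$ by finitely many \emph{decidable} subsingletons $D_1,\dots,D_l$. Sending $g$ to the least $j$ with $g \in D_j$ then embeds $K$ into a finite set.

Call $\beta = (i,c,r)$ a \emph{box} if $c$ and $r > 0$ are rational and $\bar Q(c,3r) \subseteq U_i$. By tameness, this is a decidable condition. For $a \leq 3$, write $\beta_a :\equiv \phi_i(Q(c,ar))$ and $\bar\beta_a :\equiv \phi_i(\bar Q(c,ar))$. The sets $\beta_1$ cover $M$, so we may take a finite list of boxes for which they cover $K$.

\emph{We may assume that each $K \cap \bar\beta_3$ is a subsingleton.} Fix $\beta = (i,c,r)$ in the list. For $m \geq 1$, let $O_m$ consist of those $g \in K$ such that, if $g = \phi_i(p)$ with $p \in \bar Q(c,3r)$, then
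\[
K \cap \phi_i(Q(p,1/m) \cap U_i) = \{g\}.
\]
By \cref{lem:manifold}(1), each $g \in K$ lies either outside $\bar\beta_3$ or in $\phi_i(U_i)$. In the first case $g \in O_1$. In the second, $g$ lies in some $O_m$ by \cref{lem:open,lem:isolated}. The $O_m$ increase, so $K = O_m$ for some $m$. Cover $Q(c,r)$ by finitely many rational cubes $Q(c',r')$ with $6r' < 1/m$ and $\bar Q(c',3r') \subseteq \bar Q(c,3r)$. The boxes $(i,c',r')$ have the required property, and we replace $\beta$ by them.

\emph{For each box in the list, either $K \cap \beta_1$ is empty or $K \cap \beta_2$ is decidable in $K$.} Let $x \in \bar\beta_1$ and $x' \in \bar\beta_3$. As $\beta_2$ is open and contains $x$, either $x' \in \beta_2$ or $x' \neq x$. In the latter case $f(x)$ and $f(x')$ are not both $y$, since $K \cap \bar\beta_3$ is a subsingleton. By \cref{lem:manifold}(2), we have in every case
\[
(x \notin K) \vee (x' \notin K \vee x' \in \beta_2).
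\]
The Dubuc--Penon compactness of $\bar\beta_3$, and then of $\bar\beta_1$, shows that either $K \cap \bar\beta_1 = \emptyset$ or $K \cap \bar\beta_3 \subseteq \beta_2$. Suppose the latter, and let $g \in K$. By \cref{lem:manifold}(1), either $g \in \beta_3$, in which case $g \in \beta_2$, or $g \notin \bar\beta_2$, in which case $g \notin \beta_2$.

Discard the boxes of the first kind. The sets $K \cap \beta_2$ for the remaining boxes are the required $D_j$.
\end{proof}

\subsection{Proper Lie groupoids with vanishing isotropy algebras are orbifolds}

\begin{proof}[Proof of \cref{thm:A}]
As $\yo$ is surjective, each type of identifications in $\rG$ is merely equivalent to some $\Ga(x,y)$. The equivalence of (a) and (b) is \cref{cor:groupoid}.

Suppose (b), and let $g : \Ga(x,y)$. The kernel of the linear map $T_g(s,t)$ is $T_g\Ga(x,y)$, which composition with $g$ identifies with $\gf_x$. So $(s,t)$ is an immersion, and (c) follows from \cref{lem:isolated}. Conversely, suppose (c). A tangent vector $v : \gf_x$ satisfies $v(d) \approx 1_x$ for all $d : \Db$. By decidability $v(d) = 1_x$, which proves (b).

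If $\Ga$ is proper and (b) holds, then \cref{thm:fibers} applies to $(s,t)$. Together with (a), it gives (d), and it gives (e) when $\Ga_1$ is tame. Each of (d) and (e) implies (c).
\end{proof}

\begin{cor}\label{cor:redundant}
The Rezk completion of any Lie pregroupoid is an orbifold if and only if its types of identifications are properly finite.
\end{cor}
\begin{proof}
Properly finite sets have decidable equality, so microlinearity follows from \cref{thm:A}.
\end{proof}

\begin{warn}
We cannot improve ``subfinite'' to ``finite'' in (e). In the quotient of $\Rb$ by $\{\pm1\}$, the automorphism group of $x$ is $\ast + (x=0)$. If this were always finite, then $x = 0$ would be decidable. Every element of $\Db$ would then be zero, contradicting (J).
\end{warn}

\section{Orbifolds in the Dubuc Topos}\label{sec:dubuc}

In this section we reason externally and classically. We check our axioms, translate the conditions of \cref{thm:A} into ordinary differential geometry, and prove \cref{thm:B}. Classical manifolds, including those which make up a classical Lie groupoid, are Hausdorff, second countable and of pure dimension.

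\subsection{The axioms hold}

A \emph{locus} is the formal dual of a $C^\infty$-ring $C^\infty(\mathbf{R}^d)/I$, where $\mathbf{R}$ is the classical line and $I$ is a germ-determined ideal. Its space of points is the zero set of $I$. The \emph{Dubuc $\infty$-topos} is the $\infty$-topos of sheaves on loci for the topology of open covers. It interprets homotopy type theory \cite{Shulman}, and its sets form the topos of \cite{Dubuc}.

We use the following standard facts \cite{Dubuc,MR}. Loci have finite limits, which the space of points preserves. A family of open subloci covers a locus exactly when it covers the points; in particular, a locus without points is empty. Classical manifolds embed fully and faithfully, preserving open covers and transversal pullbacks. From the description of covers we get the following principle.
\begin{itemize}
\item[($\star$)] A family of subobjects covers a locus if and only if each point has an open neighborhood contained in one of them.
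\end{itemize}

\begin{prop}\label{prop:model}
\Cref{axioms} holds in the Dubuc $\infty$-topos, where $\Rb$ is represented by $\mathbf{R}$ and $k$ is the constant sheaf at $\mathbf{R}$.
\end{prop}
\begin{proof}
The Weil algebras over $k$ are locally given by classical ones. Axioms (K), (O) and (J) are standard \cite{MR,BGS}, and (E) is the covering principle of Bunge and Dubuc \cite{BD}. We check the others over an arbitrary locus $L$.

For (P), a family of inhabited types over $L \times \Spec A$ has sections on an open cover. Since $\Spec A$ has a single point, this cover is pulled back from a cover of $L$.

For (I), we recall the argument of \cite{DP}. The object $[0,1]$ is the locus of the ideal of functions vanishing near the classical interval. Let $P \subseteq L$ and $R \subseteq L \times [0,1]$ be such that $P \times [0,1]$ and $R$ cover, and let $l$ be a point of $L$. If some $(l,c)$ has a neighborhood in $P \times [0,1]$, then restricting to $L \times \{c\}$ gives a neighborhood of $l$ in $P$. Otherwise, by ($\star$) and the tube lemma, $l$ has a neighborhood $O$ with $O \times [0,1] \subseteq R$.

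For (H), translate so that $p = 0$. A function on $L \times Q(0,r)$ is the restriction of a smooth function on $\mathbf{R}^d \times Q(0,r)$. Apply the classical lemma of Hadamard, with parameters in $\mathbf{R}^d$.
\end{proof}

\begin{lem}\label{lem:classical}
The objects which are internally manifolds are exactly the classical manifolds, and these are tame. Likewise, the globally defined Lie pregroupoids are exactly the classical Lie groupoids.
\end{lem}
\begin{proof}
Let $W$ be an open subset of a classical manifold $M$, and take maps $x : L \to W$ and $y : L \to M$. Near a point $l$ with $y(l) \in W$, the map $y$ factors through $W$. At any other point $l$ we have $x(l) \neq y(l)$. As $M$ is Hausdorff, the equalizer of $x$ and $y$ is then empty near $l$. So $W$ is internally open, and a countable atlas of rational cubes makes $M$ a tame manifold.

Conversely, the terminal locus has no non-trivial covers, so internal existence statements have global witnesses. An internal manifold $M$ therefore has a global atlas. An internally open subobject $U \subseteq \Rb^n$ is a union of classical cubes. Indeed, by \cref{lem:open}, a map $L \to U$ factors, locally on $L$, through a rational cube $Q$ with $L \times Q \subseteq L \times U$, and restricting to a point of $L$ gives $Q \subseteq U$. So $M$ is glued from countably many classical open sets along open overlaps, and the transition maps are smooth by full faithfulness.

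To see that $M$ is Hausdorff, let $x = \phi(p)$ and $y$ be distinct points. Take $r$ so small that $Q(p,2r)$ lies in the domain of $\phi$ and $y \notin \phi(Q(p,2r))$. By \cref{lem:manifold}(1), $M$ is covered by $\phi(Q(p,2r))$ and the complement of $\phi(\bar Q(p,r))$. By ($\star$), applied in a chart around $y$, some neighborhood of $y$ misses $\phi(Q(p,r))$.

An internal submersion is a classical one, as we see at global points. A classical submersion is locally a projection, and so is an internal one. The claim about groupoids follows, since the pullback of composable arrows is transversal.
\end{proof}

\subsection{The classical orbifolds}

The Rezk completion of a classical Lie groupoid is its quotient stack.

\begin{prop}\label{prop:dictionary}
Let $\Ga$ be a classical Lie groupoid.
\begin{enumerate}
\item $\rG$ is microlinear if and only if the isotropy groups of $\Ga$ are discrete.
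\item $\rG$ has countably compact types of identifications if and only if $(s,t)$ is a proper map in the classical sense.
\item $\rG$ satisfies \cref{defn:orbifold} if and only if $\Ga_0 \times \Ga_0$ is covered by open sets $O$ for which $(s,t)^{-1}(O)$ is a finite union of open sets on each of which $(s,t)$ is an injective immersion.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), we use \cref{thm:A}. At a global point $x$, the global elements of $\gf_x$ form the classical isotropy Lie algebra. So microlinearity implies discrete isotropy. Conversely, if the isotropy groups are discrete, then $(s,t)$ is a classical immersion. Its Jacobian locally has an invertible maximal minor, so it is also an internal immersion, and $\gf_x = 0$ holds internally.

For (2), suppose that $(s,t)$ is proper. Given $L \to \Ga_0 \times \Ga_0$, the pullback $K$ of $\Ga_1$ is a locus, and $K \to L$ is proper on points. Let a sequence of subobjects cover $K$. By ($\star$), the compact fiber over a point $l$ is covered by finitely many open subloci, each contained in one of these subobjects. By properness, the same subloci cover $K$ over a neighborhood of $l$. This is internal countable compactness.

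Conversely, exhaust $\Ga_1$ by an increasing sequence of relatively compact open sets $W_n$. Apply countable compactness to the identity map of $\Ga_0 \times \Ga_0$, viewed as a pair of objects. We obtain a cover by open sets $O$ with $(s,t)^{-1}(O)$ contained in some $W_n$. So the preimage of a compact set is compact.

For (3), note that a smooth map is a monomorphism of sheaves exactly when it is an injective immersion. In one direction, test it on $\ast$ and $\Db$. In the other, two maps from a locus which it equalizes agree on points, so they locally land in an open set on which it has a local retraction. If the stated condition holds, each $\Ga(x,y)$ is therefore a finite union of subsingletons. It has decidable equality by \cref{lem:isolated}, so \cref{cor:redundant} applies. Conversely, if $\rG$ is an orbifold, then over the members $O$ of an open cover, $(s,t)^{-1}(O)$ is a finite union of subobjects on which $(s,t)$ is monic. By ($\star$), the largest open sets contained in these subobjects still cover.
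\end{proof}

\begin{proof}[Proof of \cref{thm:B}]
The stack of a proper \'etale groupoid has the three properties by \cref{lem:classical} and \cref{prop:dictionary}.

Conversely, let $X$ have them. As in \cref{lem:classical}, the presenting Lie pregroupoid may be taken to be global, so $X \simeq \rG$ for a classical Lie groupoid $\Ga$. By \cref{prop:dictionary}, $\Ga$ is proper and has discrete isotropy groups. Crainic and Moerdijk show that a Lie groupoid with discrete isotropy groups has an essential equivalence from an \'etale groupoid, namely its restriction $\mathcal{H}$ to a complete transversal of the orbits \cite[Theorem 1 and its proof]{CM}. The map $(s,t)$ of $\mathcal{H}$ is a pullback of that of $\Ga$, so $\mathcal{H}$ is proper. Surjective submersions have local sections, so $\mathcal{H} \to \Ga$ is internally fully faithful and essentially surjective. Hence $\mathsf{r}\mathcal{H} \simeq X$.
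\end{proof}

\begin{ex}\label{ex:not.subfinite}
Let $\Ga_0 = \Cb$ and $\Ga_1 = \Cb \sqcup \Cb^\times$. Let $s = t$ be the identity on the first component and $w \mapsto w^2$ on the second. The first component consists of the identity arrows. Over $z = w^2 \neq 0$, we make $\{1_z, w, -w\}$ into a cyclic group of order three. This is an \'etale Lie groupoid which is not proper.

The map $(s,t)$ is an injective immersion on $\Cb$ and on each of four open half planes covering $\Cb^\times$. So $\rG$ is an orbifold by \cref{prop:dictionary}(3), and all the sets $\Ga(z,z)$ are properly finite.

They are not all subfinite. Otherwise, over a disk around $0$, there would be a locally constant function on $\Ga_1$ which is injective on each fiber. It would separate $w$ from $-w$ on a punctured disk, which is connected.

So \cref{defn:orbifold} is strictly wider than the classical definition, even for \'etale groupoids. Moreover, \cref{axioms} does not imply that properly finite sets are subfinite.
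\end{ex}

\begin{warn}
The existence of an atlas cannot be dropped from \cref{thm:B}. The subset $\Dc \subseteq \Rb$ is microlinear, and its types of identifications and infinitesimal neighborhoods are those of $\Rb$. But it has just one global point and a non-zero tangent space, so it is not a classical orbifold. We do not offer an atlas-free condition to take the place of this hypothesis.
\end{warn}

\section{Conclusion}

For a higher type, microlinearity says two things. The type glues along surjections of Weil algebras, as every type with a smooth atlas does, and its points have no infinitesimal symmetries. Microlinearity is thus the synthetic counterpart of the Deligne--Mumford condition, while homogeneity is the notion of smoothness which also admits classifying types of Lie groups.

For types presented by Lie groupoids, finiteness of isotropy need not be assumed. It follows from microlinearity and countable compactness, and these two conditions select exactly the classical orbifolds.

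\appendix

\section{Two Obstructions in the Modal Setting}\label{sec:appendix}

Here we justify the two changes which we made to the framework of \cite{Myers}. Neither \cref{thm:A} nor \cref{thm:B} depends on this appendix.

\subsection{Nullifying the infinitesimals does not contract $\Db$}

Postulate W of \cite[\S4.1]{Myers} asserts that $\Dc$ and the crisp infinitesimal varieties are tiny.

\begin{lem}\label{lem:tiny}
A tiny type $T$ is projective.
\end{lem}
\begin{proof}
The functor $(-)^T$ preserves pullbacks, and it preserves crisp pushouts and crisp sequential colimits \cite[Appendix A]{Myers}. The image of a map is built from these operations by the join construction \cite{Rijke}, so $(-)^T$ preserves crisp surjections. Apply this to the crisp surjection $(P : \mathbf{Type}) \times P \to (P : \mathbf{Type}) \times \trunc{P}$. A family of inhabited types over $T$ is a map into its codomain, and a lift of this map is a section of the family.
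\end{proof}

\begin{thm}\label{thm:inconsistent}
Assume (K), (O) and (J), and that $\Db$ and $\Dc$ are projective. Let $\Im$ be nullification at $\Dc$. Then $\Im\Db$ is not contractible. Consequently, Postulate W and the axiom of \cite[\S4.3]{Myers} that $\Im$ preserves crisp pullbacks are together inconsistent with (K), (O) and (J).
\end{thm}
\begin{proof}
Say that $d, d' : \Db$ are \emph{linked} if they are two values of some map $\Dc \to \Db$. Let $Y$ be the quotient of $\Db$ by the equivalence relation which this generates. Any map $\Dc \to Y$ lifts to $\Db$ by projectivity, and so is constant. Thus the set $Y$ is $\Dc$-null.

Suppose that $\Im\Db$ is contractible. Then $\Db \to Y$ is constant, so each $d$ is joined to $0$ by a finite chain of links. By the projectivity of $\Db$, we may choose these chains, with their witnesses, as a function of $d$. Their length is constant, since $d \approx 0$ and $\Nb$ has decidable equality. We obtain maps $h_0,\dots,h_n : \Db \to \Db$, with $h_0$ the identity and $h_n = 0$, such that each consecutive pair has the form
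\[
h_i(d) = F(d,x(d)), \qquad h_{i+1}(d) = F(d,x'(d))
\]
for some $F : \Db \times \Dc \to \Db$ and $x, x' : \Db \to \Dc$.

By (J), write $F(d,z) = a(z) + d\,b(z)$ and $x(d) = x_0 + d\,x_1$. The derivative of $h_i$ at $0$ is then
\[
b(x_0) + x_1a'(x_0).
\]
Now $a(z) = F(0,z)$ lies in $\Db$, so $a^2 = 0$ on $\Dc$. Differentiating twice gives $(a')^2 = -aa''$, whence $(a')^4 = 0$ and $a'(x_0) \approx 0$. Also $b(x_0) \approx b(0)$. So the derivative of $h_i$ at $0$ is $\approx b(0)$, and the same holds for $h_{i+1}$. Going along the chain, we find that $1 \approx 0$, which is absurd.

For the last claim, $\Db$ is the fiber over $0$ of the crisp map $z \mapsto z^2 : \Dc \to \Dc$, and $\Im\Dc$ is contractible. If $\Im$ preserved this pullback, then $\Im\Db$ would be contractible. Postulate W supplies the projectivity hypotheses by \cref{lem:tiny}.
\end{proof}

In the Dubuc $\infty$-topos, $\Dc$ is represented by a locus with one point \cite{BGS}, so it is projective by the argument for (P). There, it is the axiom on pullbacks which fails.

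\subsection{Dubuc--Penon proper \'etale groupoids have dimension zero}

It is observed in \cite[\S6.2]{Myers} that Dubuc--Penon compact propositions are decidable. The same reasoning constrains the groupoids of \cite[\S6.3]{Myers}, whose sets of arrows $\Ga(x,y)$ are Dubuc--Penon compact.

\begin{prop}\label{prop:dimension.zero}
Let $\Ga$ be an \'etale Lie pregroupoid in which every $\Ga(x,y)$ is Dubuc--Penon compact. Then every tangent space of $\Ga_0$ is zero.
\end{prop}
\begin{proof}
If $K$ is Dubuc--Penon compact, then taking $P$ to be $\trunc{K}$ and $R$ to be false in the definition gives $\trunc{K} \vee \neg K$.

Let $v : \Db \to \Ga_0$ be a tangent vector at $x$. Since $v(d) \approx x$, the set $\Ga(x,v(d))$ cannot be empty, so it is inhabited. By (P), there is a map $\gamma : \Db \to \Ga_1$ with $s\gamma$ constant at $x$ and $t\gamma = v$. As $s$ is \'etale, $\gamma$ is constant. Hence so is $v$.
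\end{proof}

\end{document}
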